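\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\Tr{{\rm Tr}}
\def\Or{{\rm Or}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\Aut{{\rm Aut}}
\def\Disc{{\rm Disc}}
\def\Vol{{\rm Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1: }}{$\Box$\vspace{2ex}}

\title{On counting cubic orders of given shape\\
by cubing in a quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Bhargava and Shnidman
for cubic orders whose lattice shape is a given form $Q$ of non-square
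discriminant, and in particular for cubic orders with automorphism group
$C_3$. Once the plane is identified with the quadratic field that splits
$Q$, the relevant cubic forms are the functions $z\mapsto\det(w,z^3)$.
The group action, the integrality conditions and the reducible forms can
all be read off from this expression, for definite and indefinite $Q$
alike. We also recover the count of cubic fields of shape $Q$, by a sieve
whose uniformity estimate needs only the packing of discs in the plane.
\end{abstract}

\tableofcontents

\section{Introduction}

Few orders in cubic fields admit a nontrivial automorphism. Cubic fields
of absolute discriminant below $X$ grow in number like $X$, by Davenport
and Heilbronn~\cite{DH}, whereas the cyclic ones grow like $X^{1/2}$, by
Cohn~\cite{Cohn}. The counterpart of Cohn's theorem for orders is due to
Bhargava and Shnidman~\cite{BS}.\footnote{Rings and fields are counted up
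to isomorphism. References to \cite{BS} follow its arXiv version, whose
Theorems 1--4 correspond to ours.}

\begin{theorem}\label{c3}
There are
\[ \frac{\pi}{6\sqrt3}X^{1/2}+O(X^{1/4}) \]
cubic orders $R$ with $\Aut(R)\cong C_3$ and $\Disc(R)<X$.
\end{theorem}

This is one case of their main theorem, which concerns an arbitrary shape
of non-square discriminant. Our purpose is to give a simpler proof of that
theorem, with the same error term.

We recall the terminology. A {\it cubic ring} is a commutative unital ring
$R$ with additive group $\Z^3$; it is a {\it cubic order} when it is a
domain. Suppose that $\Disc(R)\ne0$. On the rank two lattice of trace-zero
elements of $\Z+3R$, the form $\Tr(\xi^2)$ is a positive multiple of a
primitive integral form $Q$. The $\GL_2(\Z)$-class of $Q$ is the
{\it shape} of $R$. It is never negative definite.

Throughout, $Q$ is a primitive integral binary quadratic form, positive
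definite or indefinite, whose discriminant $D$ is not a square. Implied
constants may depend on $Q$. We write $h(D)$ for the number of
$\SL_2(\Z)$-classes of such forms of discriminant $D$, and $\chi_D$ for
the Kronecker symbol $\left(\frac D\cdot\right)$, which is imprimitive
when $D$ is not fundamental. Define $\alpha,\beta,\gamma\in\{0,1\}$ by
\[ \alpha=1\iff 3\mid D,\qquad \beta=1\iff D>-4,\qquad
   \gamma=1\iff Q\text{ is ambiguous}, \]
where {\it ambiguous} means $\SL_2(\Z)$-equivalent to $Q(x,-y)$.

\begin{theorem}\label{orders}
The number $N_3(Q,X)$ of cubic orders $R$ of shape $Q$ with
$|\Disc(R)|<X$ satisfies
\[ N_3(Q,X)=\frac{3^{\alpha+\beta-\frac32}L(1,\chi_D)}
   {2^\gamma h(D)\sqrt{|D|}}X^{1/2}+O(X^{1/4}). \]
\end{theorem}

An {\it orientation} of $R$ is a choice of generator of $\wedge^3R$. Using
only positively oriented bases refines the shape to an $\SL_2(\Z)$-class.
For oriented orders the constant depends on $D$ alone, so their shapes are
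equidistributed among the $h(D)$ classes.

\begin{theorem}\label{oriented}
The number $N_3^\Or(Q,X)$ of oriented cubic orders $R$ of shape $Q$ with
$|\Disc(R)|<X$ satisfies
\[ N_3^\Or(Q,X)=c_DX^{1/2}+O(X^{1/4}),\qquad
   c_D=\frac{3^{\alpha+\beta-\frac32}L(1,\chi_D)}{h(D)\sqrt{|D|}}. \]
\end{theorem}

Theorems \ref{c3}--\ref{oriented} are proved in Section~3, after some
classical preliminaries. Section~4 is a supplement, in which we also
shorten the passage from orders to fields.

\begin{theorem}\label{fields}
Let $M_3^\Or(Q,X)$ count the maximal orders among those of
Theorem~$\ref{oriented}$. It vanishes unless $D$ or $-D/3$ is a
fundamental discriminant, in which case
\[ M_3^\Or(Q,X)\sim\frac{27\mu_3c_D}{4\pi^2}
   \prod_{\substack{\chi_D(p)=1\\p\ne3}}\Bigl(1-\frac2{p(p+1)}\Bigr)
   \prod_{\substack{p\mid D\\p\ne3}}\frac p{p+1}\cdot X^{1/2}. \]
Here $\mu_3=\frac{16}{27}$, $\frac{22}{27}$ or $\frac23$ according as
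$3\nmid D$, $3\parallel D$ or $9\parallel D$.
\end{theorem}

For $D=-3$, half of this constant is Cohn's.\footnote{Our constant
contains $3^{\alpha+\beta+3/2}$, where the arXiv version of \cite{BS}
prints $3^{\alpha+\beta+1/2}$. A factor of $3$ is dropped in the last line
of the proof there; the preceding line agrees with our formula.}
Cohen and Morra~\cite{CM} count cubic fields with a given quadratic
resolvent by Kummer theory. We do not discuss shapes of square
discriminant, which are the subject of a separate theorem in \cite{BS}.

Like Bhargava and Shnidman, we count $\SO_Q(\Z)$-orbits of binary cubic
forms whose Hessian is a multiple of $Q$. They describe these forms by
solving three quadratic equations for the outer coefficients, and find the
action on the middle coefficients by a matrix calculation. To bound the
reducible forms, they construct an automorphism of order three over
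$\bar\Q$, multiply together the translates of a linear factor, and compute
the content and discriminant of the product. The definite and indefinite
cases are then counted separately.

We avoid these steps by identifying $\Q^2$ with $K=\Q(\sqrt D)$, so that
$Q$ becomes a multiple of the norm. The forms to be counted are then
\[ f_w(z)=\det(w,z^3),\qquad w\in K. \]
A unit visibly acts on $w$ through its cube, which accounts for $3^\beta$.
The binomial coefficients in $z^3$ account for $3^\alpha$. The form $f_w$
is reducible just when $w$ is a rational multiple of a cube, and
extracting a cube root bounds the denominator of the multiplier. For
Theorem~\ref{fields}, we observe that the forms that are nonmaximal at a
large prime $p$ lie in at most three lattices, each with minimal distance
$\gg p$. This replaces the estimate of Datskovsky and Wright~\cite{DW} for
suborders, which is used in \cite{BS}.

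The expression for $f_w$ has a long history. It is a form of the classical
diagonalization of a cubic by the factors of its Hessian, and it is
essentially the formula in Bhargava's refinement of Eisenstein's
correspondence between integer-matrix cubic forms and ideal classes
\cite[Theorem~13]{Bh}; see also O'Dorney~\cite{OD}. In that setting,
Bhargava and Varma \cite[\S2]{BV} show that reducible forms correspond to
cubes, and the group of units modulo cubes appears there too. The
quadratic order in that correspondence varies with the cubic form, whereas
here everything takes place in one fixed lattice. Bhattacharya and
O'Desky~\cite{BO} use a related parametrization by $\Q(\sqrt{-3})$ to
count monic abelian cubics. What we add is the resulting short derivation
of Theorems \ref{c3}--\ref{fields}.

\section{Preliminaries}

Everything in this section is classical.

\subsection{Cubic rings and their Hessians}

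To an integral form $f=ax^3+bx^2y+cxy^2+dy^3$, attach the ring $R(f)$ with
basis $1,\omega,\eta$ and multiplication
\[ \omega\eta=-ad,\qquad \omega^2=-ac+b\omega-a\eta,\qquad
   \eta^2=-bd+d\omega-c\eta. \]

\begin{theorem}[{\cite{DF}, \cite[\S4]{GGS}; see \cite[\S2]{BST}}]\label{df}
This is a bijection from integral binary cubic forms to isomorphism
classes of cubic rings $R$ equipped with a basis of $R/\Z$. Changing the
basis by $g\in\GL_2(\Z)$ changes $f$ to $f((x,y)g)/\det g$. The ring
$R(f)$ has discriminant $\Disc(f)$, its automorphism group is the
stabilizer of $f$, and it is a domain exactly when $f$ is irreducible
over $\Q$.
\end{theorem}

Oriented cubic rings therefore correspond to $\SL_2(\Z)$-classes of forms.
The {\it Hessian} of $f$ is
\begin{equation}\label{hess}
H_f=\tfrac14(f_{xy}^2-f_{xx}f_{yy})
   =(b^2-3ac)x^2+(bc-9ad)xy+(c^2-3bd)y^2.
\end{equation}
It has discriminant $-3\,\Disc(f)$, and the chain rule gives
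$H_{f\circ g}=(\det g)^2\,H_f\circ g$ for every linear substitution $g$.

The trace-zero elements of $\Z+3R(f)$ are the elements $3\xi-\Tr(\xi)$
with $\xi=x\omega+y\eta$. Since $\Tr(\omega)=b$ and $\Tr(\eta)=-c$, the
multiplication table gives
\[ \Tr\bigl((3\xi-\Tr(\xi))^2\bigr)=9\,\Tr(\xi^2)-3\,\Tr(\xi)^2
   =6H_f(x,y). \]
Thus the rings of shape $Q$ are the rings $R(f)$ with $H_f=nQ$ for some
$n>0$.

\subsection{Lattice points modulo automorphs}

Write $Q=rx^2+sxy+ty^2$. Passing to an $\SL_2(\Z)$-equivalent form, we may
take $r>0$. Let $K=\Q(\sqrt D)\subset\C$, with conjugation
$z\mapsto\bar z$, and put $\theta=(s+\sqrt D)/2r$, so that
$\theta+\bar\theta=s/r$ and $\theta\bar\theta=t/r$. We identify
$(x,y)\in\Q^2$ with $z=x+y\theta\in K$. Then
\[ Q(z)=rz\bar z,\qquad
   \det(w,z)=\frac{\bar wz-w\bar z}{\theta-\bar\theta}. \]
Areas and covolumes are measured in the coordinates $x,y$.

Let $U=\SO_Q(\Z)$ be the stabilizer of $Q$ in $\SL_2(\Z)$. We use two
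facts, valid for every non-square $D$ \cite[Part Four]{Landau}. First, $U$
consists of the multiplications by the numbers $(k+l\sqrt D)/2$ with
$k,l\in\Z$ and $k^2-Dl^2=4$. It is cyclic of order $6$, $4$ or $2$ when
$D=-3$, $D=-4$ or $D<-4$, and it equals $\pm\epsilon^\Z$ with $\epsilon>1$
when $D>0$. In particular, its subgroup $U^3$ of cubes satisfies
\begin{equation}\label{index}
[U:U^3]=3^\beta.
\end{equation}
Second, put $\Phi=2\pi/|U|$ if $D<0$ and $\Phi=\log\epsilon$ if $D>0$.
Then Dirichlet's class number formula reads
$\Phi/\sqrt{|D|}=L(1,\chi_D)/h(D)$.

The next lemma is the lattice point count behind that formula.

\begin{lemma}\label{count}
Let $\Gamma\subset U$ have finite index, and let $\Lambda\subset K$ be a
$\Gamma$-stable lattice. For $Y\ge1$, the number of $\Gamma$-orbits of
points $w\in\Lambda$ with $0<Q(w)<Y$ is
\[ \frac{[U:\Gamma]}{\Vol(\Lambda)}\cdot\frac{L(1,\chi_D)}{h(D)}\,Y
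   +O_{\Gamma,\Lambda}(Y^{1/2}). \]
\end{lemma}

\begin{proof}
Let $j=\sqrt D/\sqrt{|D|}\in\{1,i\}$. Up to sign, each point of $\R^2$
with $Q>0$ has polar coordinates $\rho>0$ and $\phi\in\R$, given by
\[ \sqrt r\,(x+y\theta)=\rho e^{j\phi},\qquad
   \sqrt r\,(x+y\bar\theta)=\rho e^{-j\phi}. \]
Here $Q=\rho^2$ and $dx\,dy=2\rho\,d\rho\,d\phi/\sqrt{|D|}$. The group $U$
acts freely on $\{0<Q<1\}$, and the sector $0<\rho<1$, $0\le\phi<\Phi$ is
a fundamental domain of area $\Phi/\sqrt{|D|}$. A union $\mathcal F$ of
$[U:\Gamma]$ images of this sector is a fundamental domain for $\Gamma$.
It is bounded and has piecewise smooth boundary, so $Y^{1/2}\mathcal F$
contains ${\rm Area}(\mathcal F)\,Y/\Vol(\Lambda)+O(Y^{1/2})$ points of
$\Lambda$.
\end{proof}

\section{On cubic orders of a given shape}

\subsection{The forms $\det(w,z^3)$}

For $w\in K$, define the rational binary cubic form
$f_w(x,y)=\det(w,z^3)$, where $z=x+y\theta$. Its coefficients are
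\begin{equation}\label{coeffs}
a=\det(w,1),\quad b=\det(w,3\theta),\quad
c=\det(w,3\theta^2),\quad d=\det(w,\theta^3).
\end{equation}
The first two determine $w$, so the $w$ for which $f_w$ is integral form a
lattice $L\subset K$.

\begin{proposition}\label{diag}
The rational binary cubic forms whose Hessian is a nonzero multiple of $Q$
are the forms $f_w$ with $w\in K^\times$. Moreover $H_{f_w}=n(w)Q$, where
$n(w)=9Q(w)/r^2$.
\end{proposition}

\begin{proof}
Any rational cubic form can be written as
$f=Az^3+Bz^2\bar z+\bar Bz\bar z^2+\bar A\bar z^3$ with $A,B\in K$.
Applying (\ref{hess}) in the variables $z,\bar z$ gives
\[ H_f=(\theta-\bar\theta)^2\bigl((B^2-3A\bar B)z^2
   +(B\bar B-9A\bar A)z\bar z+(\bar B^2-3\bar AB)\bar z^2\bigr). \]
If this is a nonzero multiple of $z\bar z$, then $B^2=3A\bar B$ and
$B\bar B\ne9A\bar A$. The norm of the equation is
$B\bar B(B\bar B-9A\bar A)=0$, so $B=0$. The forms with $B=0$ are exactly
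the $f_w$, with $A=\bar w/(\theta-\bar\theta)$, and for these the display
becomes $9w\bar wz\bar z$.
\end{proof}

We obtain the following version of the parametrization in
\cite[\S4.1]{BS}.

\begin{theorem}\label{bij}
The map $w\mapsto R(f_w)$ induces a bijection from the $U^3$-orbits on
$\{w\in L:Q(w)>0\}$ to the oriented cubic rings of shape $Q$. We have
\[ \Disc(R(f_w))=-27D\,Q(w)^2/r^4, \]
and the stabilizer of $f_w$ in $\SL_2(\Z)$ is $\{u\in U:u^3=1\}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{diag}, these $f_w$ are all the integral forms whose
Hessian is a positive multiple of $Q$. An element of $\SL_2(\Z)$ taking
one of them to another takes $Q$ to a positive multiple of itself, and so
lies in $U$. Since $u\in U$ preserves determinants,
\[ f_w(uz)=\det(w,u^3z^3)=\det(u^{-3}w,z^3)=f_{u^{-3}w}(z). \]
This shows that $L$ is $U^3$-stable, and gives both the bijection and the
stabilizer. Finally, $-3\,\Disc(f_w)=n(w)^2D$.
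\end{proof}

\begin{example}
{\em For $Q=x^2+xy+y^2$ we have $\theta^2=\theta-1$ and $\theta^3=-1$, so
$L=\frac13\Z+\Z\theta$. The point $w=b/3-a\theta$ gives the form
$ax^3+bx^2y+(b-3a)xy^2-ay^3$, of discriminant $(b^2-3ab+9a^2)^2$.
Oriented rings of this shape correspond to nonzero pairs $(a,b)\in\Z^2$
up to sign.}
\end{example}

\subsection{The number of cubic orders of shape $Q$}

It remains to find the covolume of $L$ and to discard the reducible forms.
For the covolume we take a greatest common divisor of minors, as does the
argument of Rosen in \cite[\S4.2]{BS}.

\begin{lemma}\label{vol}
We have $\Vol(L)=r^2/3^\alpha$.
\end{lemma}

\begin{proof}
By (\ref{coeffs}), $L$ is dual under $\det$ to the lattice spanned by
$1,3\theta,3\theta^2,\theta^3$. Hence $1/\Vol(L)$ generates the subgroup
of $\Q$ spanned by the six determinants of pairs of these vectors. As
$r\theta^2=s\theta-t$ and $r^2\theta^3=(s^2-rt)\theta-st$, the
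determinants are $r^{-2}$ times
\[ 3r^2,\quad 3rs,\quad s^2-rt,\quad 9rt,\quad 3st,\quad 3t^2. \]
The greatest common divisor of these integers divides
$3\gcd(r^2,t^2,s^2-rt)=3$. It equals $3$ exactly when $3$ divides
$s^2-rt=D+3rt$.
\end{proof}

\begin{lemma}\label{red}
The points $w\in L$ with $0<Q(w)<Y$ and $f_w$ reducible lie in
$O(Y^{1/2})$ orbits of $U^3$.
\end{lemma}

\begin{proof}
A reducible $f_w$ vanishes at some $z=x+y\theta$ with $x,y$ coprime
integers. This says that $w=qz^3$ with $q\in\Q$. Changing the sign of $z$
if necessary, we have $q>0$.

We claim that $q$ has bounded denominator. Fix an integer $k\ge1$ such
that $kL$ consists of algebraic integers, and let $\tau=\sqrt[3]{kq}$.
Then $\tau z$ and $\tau\bar z$ are algebraic integers, since their cubes
are $kw$ and $k\bar w$. As $r\theta$ is an algebraic integer, so are
\[ x\tau\sqrt D=r\theta\cdot\tau\bar z-r\bar\theta\cdot\tau z
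   \qquad\text{and}\qquad y\tau\sqrt D=r(\tau z-\tau\bar z). \]
Because $\gcd(x,y)=1$, the same holds for $\tau\sqrt D$. Therefore the
rational number $m=(\tau\sqrt D)^3\sqrt D=kD^2q$ is a positive integer.

Thus $w=mz^3/C$ with $C=kD^2$, and the orbit $U^3w$ is determined by $m$
and the orbit $Uz$. The condition on $w$ becomes $0<m^2Q(z)^3<(Cr)^2Y$,
which forces $m<CrY^{1/2}$. By Lemma~\ref{count} with $\Lambda=\Z^2$ and
$\Gamma=U$, the number of pairs $(m,Uz)$ is
\[ \ll\sum_{m<CrY^{1/2}}(Y/m^2)^{1/3}\ll Y^{1/2}, \]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oriented}]
By Theorem~\ref{bij}, we must count the $U^3$-orbits of $w\in L$ with
$f_w$ irreducible and
\begin{equation}\label{Y}
0<Q(w)<Y,\qquad Y=\frac{r^2X^{1/2}}{\sqrt{27|D|}}.
\end{equation}
By (\ref{index}) and Lemmas \ref{count}, \ref{vol} and \ref{red}, their
number is
\[ \frac{3^{\alpha+\beta}}{r^2}\cdot\frac{L(1,\chi_D)}{h(D)}\,Y
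   +O(Y^{1/2}), \]
which is $c_DX^{1/2}+O(X^{1/4})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orders}]
The automorphism group of a cubic order embeds in that of a cubic field,
so it has order $1$ or $3$ and preserves orientation. An order of shape
$Q$ thus gives two non-isomorphic oriented orders, of shapes $Q(x,y)$ and
$Q(x,-y)$. Both are counted by $N_3^\Or(Q,X)$ if $Q$ is ambiguous, and
just one otherwise. Hence $N_3^\Or(Q,X)=2^\gamma N_3(Q,X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{c3}]
An order with automorphism group $C_3$ lies in a totally real field, so
its shape is positive definite and Theorem~\ref{bij} applies to it. By the
description of stabilizers there, the group is $C_3$ exactly when $U$ has
an element of order three, that is, when $D=-3$. The only shape of this
discriminant is $x^2+xy+y^2$. Now take $\alpha=\beta=\gamma=h(-3)=1$ and
$L(1,\chi_{-3})=\pi/(3\sqrt3)$ in Theorem~\ref{orders}.
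\end{proof}

\section{On cubic fields of a given shape}

\subsection{The local densities}

We use the criterion of Davenport and Heilbronn (\cite{DH}; see
\cite[\S3]{BST}): the ring $R(f)$ is nonmaximal at $p$ exactly when
$p\mid f$ or some point of $\P^1(\F_p)$ is {\it bad} for $f$. Here a point
is bad if it is a multiple root of $f$ modulo $p$, and $p^2$ divides the
value of $f$ at one, and hence every, primitive lift. Thus $(1:0)$ is bad
when $p^2\mid a$ and $p\mid b$. A form with $p\nmid f$ has at most one bad
point.

Identify $w$ with $f_w$, and let $\mu_p$ be the density in $L\otimes\Z_p$
of the forms that are maximal at $p$. By (\ref{coeffs}) and the relation
$t-s\theta+r\theta^2=0$, the plane of forms $f_w$ is cut out by the two
independent equations
\begin{equation}\label{lin}
3ta-sb+rc=0,\qquad tb-sc+3rd=0.
\end{equation}
Neither these equations nor Proposition~\ref{diag} require $r>0$. We may
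therefore apply any element of $\SL_2(\Z)$ to $Q$ and the cubic forms
together, and so move any point of $\P^1(\F_p)$ to $(1:0)$.

If $p\nmid3r$ and $p\mid a,b$, then (\ref{lin}) gives $p\mid f$. Hence,
when $p\nmid f$, {\it every multiple root of $f$ modulo $p$ is a zero of
$3Q$.}

\vspace{.12in}\noindent
{\bf Case 1: $p\nmid D$.} The number of zeros of $3Q$ in $\P^1(\F_p)$ is
$\nu_p=1+\chi_D(p)$ for $p\ne3$, while $\nu_3=4$. Move one of them to
$(1:0)$, so that $p\mid3r$. Then $s^2-rt=D+3rt$ is a unit, and (\ref{lin})
expresses $b,c$ as $\Z_p$-linear combinations of $3ta$ and $3rd$. So $a,d$
are coordinates on $L\otimes\Z_p$, and $p\mid a$ implies $p\mid b,c$. The
forms with $p\nmid f$ for which $(1:0)$ is bad are therefore those with
$p^2\mid a$ and $p\nmid d$. Consequently
\[ \mu_p=1-\frac1{p^2}-\nu_p\frac{p-1}{p^3}
   =\Bigl(1-\frac1{p^2}\Bigr)\Bigl(1-\frac{\nu_p}{p(p+1)}\Bigr), \]
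which is $16/27$ for $p=3$.

\vspace{.12in}\noindent
{\bf Case 2: $p\mid D$.} Move the double root of $Q$ to $(1:0)$, so that
$p\mid r,s$ and $p\nmid t$. By (\ref{lin}), $c,d$ are coordinates on
$L\otimes\Z_p$, and $p\mid b$.

Let $p\ne3$. Then $3ta\equiv-rc\pmod{p^2}$, so $f$ is maximal at $p$
exactly when $p^2\nmid rc$. If $p^2\mid r$, then $D/p^2$ is a discriminant
and no form is maximal. If $p\parallel r$, then $\mu_p=1-1/p$, and $D/p^2$
is not a discriminant: we have $p\parallel D$ for odd $p$, and
$D/4\equiv2,3\pmod4$ for $p=2$.

Let $p=3$. A substitution $y\mapsto y+3lx$ arranges that $9\mid s$, whence
$D\equiv-4rt\pmod{81}$ and $ta\equiv-(r/3)c\pmod9$. When $3\nmid f$, the
only possible multiple root is again $(1:0)$. Indeed, modulo $3$ we have
$f_x\equiv cy^2$, and $f\equiv dy^3$ if $3\mid c$. So $f$ is maximal at
$3$ exactly when $27\nmid rc$ and $c,d$ are not both divisible by $3$.
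This gives $\mu_3=\frac23+\frac29\cdot\frac23=\frac{22}{27}$ if
$3\parallel D$, and $\mu_3=\frac23$ if $9\parallel D$. If $27\mid D$, no
form is maximal.

\subsection{The number of maximal cubic orders of shape $Q$}

\begin{lemma}\label{tail}
For $p\nmid3D$ and $T>0$, the number of nonzero $w\in L$ of length at most
$T$ with $f_w$ nonmaximal at $p$ is $O(T^2/p^2)$, uniformly in $p$.
\end{lemma}

\begin{proof}
Such a point lies in $pL$, or in the lattice of forms for which a given
zero of $Q$ modulo $p$ is bad. This makes at most three lattices, and
$p^2\mid n(w)$ on each. For $pL$ this is clear. For the others, in the
coordinates of Case~1 we have $p^2\mid a$, $p\mid b,c$ and $p\nmid s$,
while $n(w)s=bc-9ad$ by (\ref{hess}).

Now $n$ is a fixed quadratic form that does not vanish at any nonzero
point of $L$. So each of these lattices has minimal distance
$\lambda\gg p$. It has no nonzero point of length at most $T$ if
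$T<\lambda$. Otherwise it has at most $9T^2/\lambda^2$, because the open
discs of radius $\lambda/2$ about these points are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fields}]
By Case~2, there are no maximal orders of shape $Q$ if $27\mid D$, or if
$D/p^2$ is a discriminant for some $p\ne3$. The remaining $D$ are the
fundamental discriminants and the numbers $9D_0$ with $D_0$ fundamental
and prime to $3$. Equivalently, $D$ or $-D/3$ is fundamental.

For such $D$, take $Y$ as in (\ref{Y}), and $\mathcal F$ as in the proof
of Lemma~\ref{count} with $\Gamma=U^3$. Fix $P>3|D|$. Maximality at all
$p\le P$ defines a union of cosets of a sublattice of $L$, so it holds for
\[ c_D\prod_{p\le P}\mu_p\cdot X^{1/2}+O_P(X^{1/4}) \]
points of $L\cap Y^{1/2}\mathcal F$. Of these, $O(X^{1/4})$ are reducible
by Lemma~\ref{red}, and $O(X^{1/2}/P)$ are nonmaximal at some $p>P$ by
Lemma~\ref{tail}. Letting $X\to\infty$ and then $P\to\infty$, we obtain
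$M_3^\Or(Q,X)\sim c_D\prod_p\mu_p\cdot X^{1/2}$. The stated formula
follows on extracting the factor $\prod_{p\ne3}(1-p^{-2})=27/(4\pi^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bh} M.~Bhargava, Higher composition laws I: A new view on Gauss
composition, and quadratic generalizations, {\it Ann.\ of Math.} {\bf 159}
(2004), 217--250.

\bibitem{BST} M.~Bhargava, A.~Shankar, and J.~Tsimerman, On the
Davenport--Heilbronn theorems and second order terms, {\it Invent.\ Math.}
{\bf 193} (2013), 439--499.

\bibitem{BS} M.~Bhargava and A.~Shnidman, On the number of cubic orders of
bounded discriminant having automorphism group $C_3$, and related
problems, {\it Algebra Number Theory} {\bf 8} (2014), 53--88;
arXiv:1206.4746.

\bibitem{BV} M.~Bhargava and I.~Varma, The mean number of 3-torsion
elements in the class groups and ideal groups of quadratic orders,
{\it Proc.\ London Math.\ Soc.} {\bf 112} (2016), 235--266;
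arXiv:1401.5875.

\bibitem{BO} S.~Bhattacharya and A.~O'Desky, On monic abelian trace-one
cubic polynomials, arXiv:2310.17831 (2023).

\bibitem{CM} H.~Cohen and A.~Morra, Counting cubic extensions with given
quadratic resolvent, {\it J.~Algebra} {\bf 325} (2011), 461--478.

\bibitem{Cohn} H.~Cohn, The density of abelian cubic fields,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 5} (1954), 476--477.

\bibitem{DW} B.~Datskovsky and D.~J.~Wright, The adelic zeta function
associated to the space of binary cubic forms II: Local theory,
{\it J.~Reine Angew.\ Math.} {\bf 367} (1986), 27--75.

\bibitem{DH} H.~Davenport and H.~Heilbronn, On the density of
discriminants of cubic fields II, {\it Proc.\ Roy.\ Soc.\ London Ser.~A}
{\bf 322} (1971), 405--420.

\bibitem{DF} B.~N.~Delone and D.~K.~Faddeev, {\it The Theory of
Irrationalities of the Third Degree}, Transl.\ Math.\ Monographs {\bf 10},
Amer.\ Math.\ Soc., 1964.

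\bibitem{GGS} W.~T.~Gan, B.~Gross, and G.~Savin, Fourier coefficients of
modular forms on $G_2$, {\it Duke Math.~J.} {\bf 115} (2002), 105--169.

\bibitem{Landau} E.~Landau, {\it Elementary Number Theory}, Chelsea,
New York, 1958.

\bibitem{OD} E.~M.~O'Dorney, A remarkable identity in class numbers of
cubic rings, arXiv:1608.00166 (2016).

\end{thebibliography}

\end{document}
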